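\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{prp}{Proposition}[section]
\newtheorem{thm}[prp]{Theorem}
\newtheorem{cor}[prp]{Corollary}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\pf}{\noindent\textbf{Proof.}~~}
\newcommand{\eop}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\title{Hamiltonian Multivector Fields and Poisson Forms \\
       on Generalized Multiphase Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Forger, Paufler and R\"omer classified the Hamiltonian multivector fields and
Poisson forms on the multiphase space of De Donder--Weyl theory. We give the
classification on all multisymplectic bundles of forms defined by horizontality
conditions, including the Lepage--Dedecker space, and we extend their structure
theorem to field theories of any order with symmetric multimomenta. Their bound
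on the polynomial degree follows from a pointwise condition on decomposable
forms, and it fails for general bundles of forms.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and General Setup}

This paper takes up the work of Forger, Paufler and R\"omer~\cite{FPR} on the
extended multiphase space of first order field theory, the bundle of
$(n-1)$-horizontal $n$-forms on a fiber bundle over an $n$-dimensional
space-time. They determined its locally Hamiltonian $r$-multivector fields in
local coordinates \cite[Theorem~2.4]{FPR} and deduced that, for $0<r<n$,
Hamiltonian $(n-r)$-forms are polynomials of degree at most $r$ in the momenta,
up to closed forms. They also asked whether this structure persists in theories
of higher order. We shall remove the restrictions on the dimensions and on the
horizontality degree, answer that question, and find a geometric reason for the
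bound~$r$.

Before Ref.~\cite{FPR}, horizontal Hamiltonian forms of De Donder--Weyl theory
had been analyzed by Kanatchikov~\cite{Ka} and Paufler~\cite{Pa}. The case of
vector fields, $r=1$, is treated by Forger and Salles~\cite{FS}, by H\'elein and
Kouneiher~\cite{HK} for the bundle of all $n$-forms, and by de Le\'on,
Izquierdo-L\'opez and Lainz~\cite{LIL} by means of $G$-structures. For $1<r<n$ we
know of no classification outside the De Donder--Weyl setting.

The article is organized as follows. The rest of this section fixes the notation
and states two of the results. Section~2 reduces the problem to linear algebra,
proves the degree bound, examines its limits and establishes the classification,
Theorem~\ref{thm:main}. Section~3 describes the Hamiltonian forms and the Poisson
forms. Higher order theories are the subject of Section~4, and Poisson brackets
that of Section~5. Section~6 contains our conclusions, and the appendix proves a
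combinatorial fact on which the classification rests.

Let $E$ be a manifold and let $\tau:P\to E$ be a nonzero vector subbundle of
$\bw^nT^*E$, with zero section $o$. At a given point $e$ we write $V=T_eE$ and
$W=P_e$. On $P$ we have the multicanonical form $\theta_w=\tau^*w$, the form
$\omega=-d\theta$ and the scaling vector field $\Sigma$. If $\dot w\in W$ is
regarded as a vertical vector, then
\begin{equation}\label{eq:vert}
 i_{\dot w}\omega=-\tau^*\dot w ,\qquad\mbox{and in particular}\qquad
 i_\Sigma\omega=-\theta .
\end{equation}
Our convention for contractions is $i_{X\wedge Y}=i_Yi_X$. Unless stated otherwise,
\[
 0<r<n ,\qquad k=n-r .
\]

We use the terminology of Ref.~\cite{FPR}. An $r$-multivector field $X$ on $P$ is
\emph{locally Hamiltonian} if $i_X\omega$ is closed, and \emph{exact Hamiltonian}
if $L_X\theta=d\,i_X\theta-(-1)^ri_Xd\theta$ vanishes. If $i_X\omega=df$, then $X$
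and the $k$-form $f$ are both called \emph{Hamiltonian}. A \emph{Poisson form} is
a Hamiltonian form that is annihilated by every multivector annihilating $\omega$.
A tensor field $T$ has \emph{scaling degree} $s$ if $L_\Sigma T=sT$.

A $k$-form on $P$ is \emph{semibasic} if it is annihilated by the $\tau$-vertical
vectors. It is then the same thing as a fiber preserving map $f:P\to\bw^kT^*E$,
whose derivative along the fibers we denote by $Df$. We call $f$ \emph{reduced}
if, in addition, this map vanishes on the zero section.

The first result needs neither a fibration of $E$ nor Darboux coordinates.

\begin{thm}\label{thm:poly}
 Suppose that each fiber $W$ of $P$ has the following property:
 \begin{itemize}
  \item[\rm(D)] for every nonzero decomposable $k$-form $\lambda$, the space $W$
   is spanned by those of its decomposable elements which are not divisible by
   $\lambda$.
 \end{itemize}
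 Then every locally Hamiltonian $r$-multivector field $X$ and every Hamiltonian
 $k$-form $f$ on $P$ can be written as
 \[
  X=X_{-1}+X_0+\dots+X_{r-1}+X_c ,\qquad f=f_0+f_1+\dots+f_r+f_c ,
 \]
 with $i_{X_c}\omega=0$ and $df_c=0$. Here $X_s$ is locally Hamiltonian, $f_s$ is
 Hamiltonian, and both are fiberwise polynomial of scaling degree $s$.
\end{thm}

The spaces on which we obtain a complete classification are the following.
Consider a tower of fiber bundles
\[
 E=E_0\longrightarrow E_1\longrightarrow\dots\longrightarrow E_t ,
 \qquad t\geqslant0 ,\qquad m_j=\dim E_j ,
\]
and integers $h_0=n,h_1,\dots,h_t$. The \emph{generalized multiphase space}
defined by these data is the bundle $P$ of $n$-forms on $E$ which are
$h_j$-horizontal over $E_j$ for every $j$. This means that they vanish upon
insertion of more than $n-h_j$ vectors that are vertical over $E_j$. We put
\[
 v_j=n-h_j ,\qquad b_j=m_j-h_j ,
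\]
and assume that
\begin{equation}\label{eq:irred}
 n=h_0>h_1>\dots>h_t>0 ,\qquad b_0>b_1>\dots>b_t\geqslant0 .
\end{equation}
No multisymplectic example is lost in this way. If $h_j\leqslant h_{j+1}$, then
condition $j$ follows from condition $j+1$, and if $b_j\leqslant b_{j+1}$, then
condition $j+1$ follows from condition $j$. Once redundant and empty conditions
are discarded, the only nonzero bundles violating (\ref{eq:irred}) are those with
$h_1=n$, for which $\omega$ is degenerate.

The spaces with $t\leqslant1$ are the local models in the Darboux theorems of
Refs~\cite{Ma,LMS,FG}. The space of Ref.~\cite{FPR} has $t=1$, $m_1=n$ and
$v_1=b_1=1$, except that for a single scalar field it has $t=0$ and $b_0=1$.
For $t=0$, which includes the Lepage--Dedecker space, the classification reads as
follows.

\begin{thm}\label{thm:full}
 Let $P=\bw^nT^*E$ with $\dim E=n+b$ and $b\geqslant1$. Given a local volume form
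 $\Omega$ on $E$, define the $b$-vector $\pi=\pi(w)$ by $w=i_\pi\Omega$. Modulo
 the kernel of $\omega$, the equation $i_X\omega=\tau^*\beta+df$ gives a bijection
 between locally Hamiltonian $r$-multivector fields $X$ and pairs $(\beta,f)$,
 where $\beta$ is a closed $(k+1)$-form on $E$ and $f$ is as follows.
 \begin{itemize}
  \item If $b$ is odd, $f=i_A\theta$ for an arbitrary $r$-multivector field $A$ on $E$.
  \item If $b$ is even,
   \[
    f=\sum_{s=1}^{1+\lfloor r/b\rfloor}i_{\pi^s\wedge B_s}\Omega ,
   \]
   where $\pi^s$ is the $s$-th exterior power and $B_s\otimes\Omega^{1-s}$ is an
   arbitrary section of $\bw^{r-(s-1)b}TE\otimes(\bw^{n+b}TE)^{\otimes(s-1)}$.
 \end{itemize}
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hamiltonian multivector fields}

In this section we determine the closed forms $i_X\omega$, which amounts to
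determining $X$ modulo the kernel of $\omega$. The first step is a reduction to
the fibers of $P$.

Call a linear map $W\to\bw^kV^*$ a \emph{contraction} if it has the form
$w\mapsto i_Aw$ with $A\in\bw^rV$. For $s\geqslant1$, let $\G_s=\G_s(W)$ be the
space of symmetric $s$-linear maps $W^s\to\bw^kV^*$ which are contractions in each
argument. We identify such maps with homogeneous polynomials. The $\G_s$ are the
prolongations of the tableau $\G_1$, in the sense of Refs~\cite{Sp,LIL}. Finally,
let $\Delta^i\subset\bw^iV^*$ be the span of the forms $i_Zw$ with $w\in W$ and
$Z\in\bw^{n-i}V$.

The following proposition adapts the use of $\Sigma$ in Ref.~\cite{FPR} to a
situation where polynomiality is not known in advance.

\begin{prp}\label{prp:red}
 Let $X$ be a locally Hamiltonian $r$-multivector field on $P$, with
 $0<r\leqslant n$. There are a unique closed form $\beta$ on $E$ and a unique
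 reduced $k$-form $f$ such that
 \begin{equation}\label{eq:red}
  i_X\omega=\tau^*\beta+df .
 \end{equation}
 Moreover:
 \begin{enumerate}
  \item $D^sf(w)\in\G_s$ for all $w\in P$ and $s\geqslant1$.
  \item Let $f_s$ be the term of degree $s$ in the Taylor expansion of $f$ at the
   zero section. There are fiberwise polynomial multivector fields $X_s$ of scaling
   degree $s$ with $i_{X_{-1}}\omega=\tau^*\beta$ and $i_{X_{s-1}}\omega=df_s$ for
   $s\geqslant1$. The form $f$ is a Poisson form.
  \item $X$ is Hamiltonian if and only if $\beta$ is exact. It is exact Hamiltonian
   if and only if $\beta=0$ and $f=f_1$.
 \end{enumerate}
\end{prp}
\pf Let $\mu_\epsilon(w)=\epsilon w$. By eq.~(\ref{eq:vert}),
$i_\Sigma i_X\omega=(-1)^{r-1}i_X\theta$. The homotopy formula for $\mu_\epsilon$
therefore gives eq.~(\ref{eq:red}), with
\begin{equation}\label{eq:hom}
 \beta=o^*(i_X\omega) ,\qquad
 f(w)=(-1)^{r-1}\int_0^1 i_{\tau_*X(\epsilon w)}\,w\;d\epsilon .
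\end{equation}
Conversely, pulling eq.~(\ref{eq:red}) back by $o$ determines $\beta$, and
inserting a vertical vector gives
\begin{equation}\label{eq:Df}
 Df(w)\cdot\dot w=(-1)^{r-1}\,i_{\tau_*X(w)}\,\dot w .
\end{equation}
This determines $f$. It also shows that along a fiber, $Df$ and hence all its
derivatives take values in the linear space $\G_1$, which is item~1.

The family $\epsilon^r\mu_\epsilon^*X$ extends smoothly to $\epsilon=0$. Let $X_s$
be the coefficient of $\epsilon^{r+s}$ in its Taylor series. The equations in
item~2 follow by expanding
$\epsilon\,i_{\mu_\epsilon^*X}\omega=\tau^*\beta+d\mu_\epsilon^*f$. Thus
$df=i_{X-X_{-1}}\omega$. By eq.~(\ref{eq:hom}), $f$ is at each point a contraction
of $\theta$, and so of $\omega$. Hence it is a Poisson form.

The first claim of item~3 is clear. For the second, eq.~(\ref{eq:Df}) gives
$L_\Sigma f=(-1)^{r-1}i_X\theta$, so that
$(-1)^{r-1}L_X\theta=d(L_\Sigma f-f)-\tau^*\beta$. By uniqueness, this vanishes
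exactly when $\beta=0$ and $L_\Sigma f=f$.
\eop

There is a converse when $P$ is \emph{flat}, that is, when $E$ is covered by
charts $(y^\alpha)$ in which $W$ is a constant subspace. In such a chart we write
$d_Ef=dy^\alpha\wedge\partial f/\partial y^\alpha$ for semibasic $f$, the
derivatives being taken at fixed $w$.

\begin{prp}\label{prp:flat}
 Let $P$ be flat and $0<r\leqslant n$. A semibasic $k$-form $f$ is Hamiltonian if
 and only if $Df\in\G_1$ and $d_Ef\in\Delta^{k+1}$ everywhere. For a $(k+1)$-form
 $\beta$ on $E$, the form $\tau^*\beta$ can be written as $i_X\omega$ if and only
 if $\beta\in\Delta^{k+1}$ everywhere.
\end{prp}
\pf Choose a basis $w_\rho$ of $W$, with coordinates $p^\rho$, so that
$\omega=-dp^\rho\wedge w_\rho$. Write
\begin{equation}\label{eq:X}
 X=(-1)^{r-1}A-\frac{\partial}{\partial p^\rho}\wedge Z^\rho+\dots ,
\end{equation}
where $A$ and $Z^\rho$ involve only the $\partial_\alpha=\partial/\partial y^\alpha$
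and the dots stand for terms with at least two vertical factors. Then
\begin{equation}\label{eq:iX}
 i_X\omega=dp^\rho\wedge i_Aw_\rho+i_{Z^\rho}w_\rho ,\qquad
 df=dp^\rho\wedge(Df\cdot w_\rho)+d_Ef .
\end{equation}
This proves both statements pointwise. The equations for $A$ and $Z^\rho$ are
linear with constant coefficients, so they have smooth local solutions, and the
resulting fields $X$ can be glued by a partition of unity.
\eop

The degree bound is now a matter of linear algebra.

\begin{prp}\label{prp:bound}
 If $W$ satisfies {\rm(D)}, then $\G_{r+1}=0$.
\end{prp}
\pf For a nonzero decomposable $w$, let $L(w)\subset V^*$ be the span of its
factors. Every $i_Aw$ lies in $\bw^kL(w)$. Hence for $F\in\G_s$ and nonzero
decomposable $w_1,\dots,w_s\in W$,
\begin{equation}\label{eq:cap}
 F(w_1,\dots,w_s)\in\bw^k\big(L(w_1)\cap\dots\cap L(w_s)\big) .
\end{equation}
We use (D) in the following form: if $\dim L\geqslant k$, a nonzero linear map on
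$W$ is nonzero on some decomposable $w$ with $L\not\subset L(w)$. Let $s=r+1$ and
$F\in\G_s$.

Suppose first that $r=1$, and that $F(w,w)\neq0$ for a decomposable $w$. Write
$F(w,\cdot)=i_A$ with $A\in V$. Then $L=L(w)\cap A^\perp$ has dimension $k$. If
$w'\in W$ is decomposable and $i_Aw'\neq0$, this form lies in $\bw^kA^\perp$, so
eq.~(\ref{eq:cap}) forces $L\subset L(w')$. This contradicts (D). Thus $F(w,w)=0$
for all decomposable $w$. If $F(w,w')\neq0$ for decomposable $w,w'$, then by
eq.~(\ref{eq:cap}) they have $n-1$ factors in common. So $w+w'$ is decomposable, and
polarization gives $F(w,w')=0$. Hence $F=0$.

Now let $s\geqslant3$ and suppose $F\neq0$. Among the tuples of decomposable forms
with $F(w_1,\dots,w_s)\neq0$, call those \emph{minimal} for which
$L=\bigcap_uL(w_u)$ has least dimension, and fix one. By eq.~(\ref{eq:cap}),
$\dim L\geqslant k$. Put $L^u=\bigcap_{u'\neq u}L(w_{u'})$. By (D), we can replace
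any one $w_u$ by a decomposable $w_u'$ with $L\not\subset L(w_u')$ and keep the
value of $F$ nonzero. Minimality thus implies $L^u\neq L$. Choose
$x_u\in L^u\setminus L$. The space $L(w_u)$ contains $L$ and all $x_{u'}$ with
$u'\neq u$, but not $x_u$. So the $x_u$ are independent modulo $L$, and
\[
 n\geqslant\dim L+s-1\geqslant k+r=n .
\]
It follows that $\dim L=k$, that the $L(w_u)$ are distinct hyperplanes in
$T=L\oplus\langle x_1,\dots,x_s\rangle$, and that $L^1=L\oplus\langle x_1\rangle$.

Put $w_0=w_1'$. Since $L(w_0)\cap L^1$ is a proper subspace of $L^1$, the tuple
$(w_0,w_2,\dots,w_s)$ is minimal too. Applying what was just shown to this tuple,
we get $L(w_0)\subset L(w_2)+L(w_3)=T$. Let $\Omega$ span $\bw^{n+1}T$ and write
$w_u=i_{\xi_u}\Omega$ with $\xi_u\in T^*$, for $0\leqslant u\leqslant s$. The
$\xi_1,\dots,\xi_s$ are independent and vanish on $L$, while $\xi_0$ does not.
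So all $s+1$ are independent. For independent $\eta_1,\dots,\eta_s$ in their span,
the space in eq.~(\ref{eq:cap}) is a line, whence
\[
 F(i_{\eta_1}\Omega,\dots,i_{\eta_s}\Omega)
 =g(\eta_1,\dots,\eta_s)\;i_{\eta_1\wedge\dots\wedge\eta_s}\Omega
\]
for a scalar $g$. Fix all arguments but one, and let $\eta,\eta'$ be independent
modulo the fixed ones. Comparing the equations for $\eta$, $\eta'$ and $\eta+\eta'$
shows that $g$ has the same value at $\eta$ and $\eta'$. Therefore
\[
 g(\xi_1,\xi_2,\xi_3,\dots)=g(\xi_0,\xi_2,\xi_3,\dots)
 =g(\xi_0,\xi_1,\xi_3,\dots)=g(\xi_2,\xi_1,\xi_3,\dots) .
\]
So $F(w_2,w_1,w_3,\dots)=-F(w_1,w_2,w_3,\dots)\neq0$, contrary to the symmetry of $F$.
\eop

\noindent\textbf{Proof of Theorem~\ref{thm:poly}.}~~By
Propositions~\ref{prp:red} and~\ref{prp:bound}, the reduced form associated with
$X$ has vanishing $(r+1)$-st fiber derivative, so it equals $f_1+\dots+f_r$. Item~2
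of Proposition~\ref{prp:red} gives the decomposition of $X$. If $i_X\omega=df$, put
$f_0=\tau^*o^*f$. Then $df_0=\tau^*\beta$, so $f_0$ is Hamiltonian and
$f-f_0-\dots-f_r$ is closed.
\eop

Within a large class of bundles, condition (D) is also necessary.

\begin{cor}
 Let $P=V\times W$, where $W$ is spanned by a connected real analytic family of
 decomposable forms. If no nonzero decomposable $k$-form divides all of $W$, then
 {\rm(D)} holds. If $\lambda$ is such a divisor, then $\varphi(w)\lambda$ is
 Hamiltonian for every smooth function $\varphi$ on $W$.
\end{cor}
\pf The forms divisible by a given $\lambda$ make up a linear subspace. If it does
not contain the family, it is avoided for a dense set of parameters, and the
corresponding forms still span $W$. If it does, contraction with elements of
$\bw^rL(\lambda)^\perp$ yields every linear map $W\to\mathbb R\lambda$, and
Proposition~\ref{prp:flat} applies.
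\eop

For instance, the fiber of the space in Ref.~\cite{FPR} is spanned by the
decomposable forms $p\,d^nx+\phi_i\,dq^i\wedge i_\xi d^nx$, which have no common
factor. So Theorem~\ref{thm:poly} contains the degree bounds of that paper.

One might hope that the degree is at most $r$ whenever it is bounded at all. The
second part of the next proposition disproves this. The first part is the
classical criterion for finite type~\cite{Sp}.

\begin{prp}\label{prp:counter}
 Let $P=V\times W$.
 \begin{enumerate}
  \item All reduced Hamiltonian $k$-forms are fiberwise polynomial if and only if
   $\G_1\otimes\mathbb C$ contains no map of rank one. Their degree is then bounded.
  \item For every $l\geqslant1$ there is an example with $n=2$, $r=1$ and
   nondegenerate $\omega$ in which this condition holds and the degree $l$ occurs.
 \end{enumerate}
\end{prp}
\pf Put $\G_0=\bw^kV^*$. The sum $\bigoplus_s\G_s^*$ is the graded module over the
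symmetric algebra of $W$ with generators $\bw^kV$ and relations $\G_1^\perp$. Its
fiber at $\zeta\in W^*\otimes\mathbb C$ is dual to
$\{\lambda:\zeta\otimes\lambda\in\G_1\otimes\mathbb C\}$. If these spaces vanish for
all $\zeta\neq0$, the Nullstellensatz gives $\G_s=0$ for large $s$. Otherwise the
real and imaginary parts of some $(e^\zeta-1)\lambda$ are Hamiltonian and not both
polynomial.

For the example, let $W=\mathbb R^3$ and $S=S^lW$, and regard $S^*$ as the space of
homogeneous polynomials of degree $l$ on $W$. Let $K$ consist of the linear maps
$\phi:W\to S^*$ with $\phi(w)(w)=0$ for all $w$. Then $K^*=(W\otimes S)/S^{l+1}W$.
Put $V=K\oplus S$, and map $w\in W$ to the two-form
\[
 \big((\phi,\sigma),(\phi',\sigma')\big)\longmapsto
 \langle\phi(w),\sigma'\rangle-\langle\phi'(w),\sigma\rangle .
\]
Thus $i_{(\phi,\sigma)}w=(-[w\otimes\sigma],\phi(w))\in K^*\oplus S^*$. We claim
that, even over $\mathbb C$, this map of $w$ has rank at least two unless
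$(\phi,\sigma)=0$. If $\phi=\zeta\otimes q\in K$, then $\zeta q=0$, so $\phi$ cannot
have rank one. If $\sigma\neq0$, a nonzero tensor $w\otimes\sigma$ is symmetric only
when $\sigma$ is a multiple of $w^l$, so $w\mapsto[w\otimes\sigma]$ has a kernel of
dimension at most one. This proves the claim. It also shows that $W$ embeds in
$\bw^2V^*$ and that $\omega$ is nondegenerate.

Finally, let $J:W\to W^*$ be nonzero and antisymmetric, and put
$f(w)=(0,(Jw)^l)$. The map $\dot w\mapsto l\,(Jw)^{l-1}J\dot w$ belongs to $K$, so
$f$ is Hamiltonian by Proposition~\ref{prp:flat}.
\eop

We turn to the generalized multiphase spaces. Write $[m]=\{1,\dots,m\}$, and choose
coordinates on $E$ such that $y^1,\dots,y^{m_j}$ are coordinates on $E_j$ for each
$j$. For a set or a sequence of indices $I$, let $dy^I$ and $\partial_I$ be the
corresponding exterior products. Then $W$ is spanned by the $dy^I$ with $|I|=n$ and
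\begin{equation}\label{eq:adm}
 |I\setminus[m_l]|\leqslant v_l\qquad(1\leqslant l\leqslant t) ,
\end{equation}
so $P$ is flat. Likewise, $\Delta^i$ is spanned by the $dy^I$ with $|I|=i$ that
satisfy (\ref{eq:adm}). Indeed, such a set can be enlarged to $n$ elements by adding
the smallest missing indices. If an index greater than $m_l$ is added, the result
contains $[m_l]$, and $n-m_l\leqslant v_l$.

Let $\Omega_j=dy^{[m_j]}$. Let $\mathcal J_j$ be the family of subsets of
$[m_0]\setminus[m_j]$ that have $v_j$ elements and satisfy (\ref{eq:adm}); thus
$\mathcal J_0=\{\emptyset\}$. For $J\in\mathcal J_j$ and $w\in W$, the form
$i_{\partial_J}w$ is horizontal over $E_j$. We can therefore define a $b_j$-vector
$\pi_J(w)$, built from $\partial_1,\dots,\partial_{m_j}$, by
\begin{equation}\label{eq:pi}
 i_{\partial_J}w=i_{\pi_J(w)}\Omega_j .
\end{equation}
For $s\geqslant1$, put
\begin{gather}
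 e_j(s)=m_j-k-sb_j=r-v_j-(s-1)b_j , \label{eq:e}\\
 \mathcal B_j(s)=\big\{B\subset[m_j]\;:\;|B|=e_j(s),\ \
   |B\cap[m_l]|>e_l(s)\mbox{ for all }l>j\big\} . \label{eq:B}
\end{gather}

Finally, we call an $r$-multivector field $A$ on $E$ \emph{weakly projectable} if
the following holds for $1\leqslant l\leqslant t$: whenever $\gamma$ is an $h_l$-form
on $E_l$ that is $h_i$-horizontal over $E_i$ for all $i>l$, the contraction of $A$
with the pull-back of $\gamma$ is locally a pull-back from $E_l$. For $t=1$ this is
local projectability if $r\leqslant h_1$, and no condition if $r>h_1$.

The main result is

\begin{thm}\label{thm:main}
 Let $P$ be a generalized multiphase space and $0<r<n$.
 \begin{enumerate}
  \item For $s\geqslant1$, the spaces $\G_s$ form a vector bundle over $E$, with
   the local frame
   \begin{equation}\label{eq:basis}
    f_{J_1\dots J_s;B}=i_{\pi_{J_1}\wedge\dots\wedge\pi_{J_s}\wedge\partial_B}\,\Omega_j .
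   \end{equation}
   Here $0\leqslant j\leqslant t$ and $B\in\mathcal B_j(s)$, while $J_1,\dots,J_s$ is
   an unordered selection from $\mathcal J_j$, with repetitions allowed if $b_j$ is
   even and forbidden if $b_j$ is odd.
  \item Suppose that $b_t>0$ or $k>m_t$. Then the forms $i_X\omega$, with $X$ a
   locally Hamiltonian $r$-multivector field, are exactly the forms
   $\tau^*\beta+df$ with
   \begin{equation}\label{eq:class}
    f=i_A\theta+f_2+\dots+f_r ,
   \end{equation}
   where $\beta$ is a closed section of $\Delta^{k+1}$, $A$ is a weakly projectable
   $r$-multivector field on $E$, and each $f_s$ is an arbitrary section of $\G_s$.
   The terms $\beta$, $i_A\theta$ and $f_s$ are unique.
  \item If $b_t=0$ and $k\leqslant m_t$, the same description holds after adding to
   $f$ an arbitrary reduced form with values in $\bw^kT^*E_t$.
 \end{enumerate}
\end{thm}
The field $X$ is recovered from $\beta$ and $f$ by eqs~(\ref{eq:X})
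and~(\ref{eq:iX}). The operation in eq.~(\ref{eq:basis}) is Kanatchikov's
co-exterior product~\cite{Ka}, taken on $E_j$ in place of space-time.

\medskip
\pf To prove item~1, we first find a basis of the space $\mathcal T_s$ of all
$s$-linear maps, symmetric or not, that are contractions in each argument.

Call a sequence $C=(\gamma_1,\dots,\gamma_{b_0})$ of indices in $[m_0]$, possibly
with repetitions, a \emph{word} if
\begin{equation}\label{eq:word}
 \gamma_i>m_l\quad\mbox{whenever}\quad i>b_l .
\end{equation}
An $n$-element set satisfies (\ref{eq:adm}) exactly when its complement has at most
$b_l$ elements in each $[m_l]$. So the forms $w_C=i_{\partial_C}\Omega_0$ lie in $W$
and span it. A \emph{configuration} consists of $s$ words $C_1,\dots,C_s$ and any
sequence $K$ of $k$ indices. An element $F\in\mathcal T_s$ is determined by the numbers
\[
 \Phi(C_1,\dots,C_s;K)=F(w_{C_1},\dots,w_{C_s})(\partial_K) .
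\]
For each $u$, we have $\Phi=\Omega_0(\partial_{C_u}\wedge A\wedge\partial_K)$ with an
$r$-vector $A$ that depends on neither $C_u$ nor $K$. Hence $\Phi$ changes sign when
the last entry of $K$ is exchanged with any other entry, provided the result is
again a configuration. We call such an exchange a \emph{move}. (This is where
$k\geqslant1$ is used.)

A configuration has at most $sb_l+k$ entries in $[m_l]$, with equality for $l=0$.
Let $j$ be the largest $l$ for which equality holds. The entries in $[m_j]$ then
fill $K$ and the first $b_j$ places of each word. We call these entries and places
\emph{free}, and we call the rest of a word its \emph{tail}.

We claim that if a permutation of the free entries produces another configuration,
then it multiplies $\Phi$ by its sign. Number the free entries in order of
nonincreasing value. Number the free places by taking first those in the words, in
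order of nonincreasing position $i$, and then those of $K$. Suppose that place
number $z$ has position $i>b_l$ in a word. Then $l>j$ and $z\leqslant s(b_j-b_l)$.
By the choice of $j$, more than $s(b_j-b_l)$ free entries exceed $m_l$. So
(\ref{eq:word}) allows each of the first $z+1$ entries to stand in place $z$. The
places of $K$ allow every entry. By Proposition~\ref{prp:tokens}, the permutation is
a product of moves, which proves the claim.

In particular, $\Phi$ vanishes if two free entries are equal. It also vanishes if a
tail contains a repetition. To every other configuration we attach the \emph{label}
$(J_1,\dots,J_s;B)$, where $J_u$ is the complement of the $u$-th tail in
$[m_0]\setminus[m_j]$ and $B$ is the complement of the free entries in $[m_j]$. Then
$J_u\in\mathcal J_j$, and the maximality of $j$ says that $B\in\mathcal B_j(s)$.
Every such label occurs: arrange the tails in increasing order and put free entry
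number $z$ in place $z$. By the claim, $F$ is determined by one value of $\Phi$ for
each label.

Conversely, given a label, consider
\begin{equation}\label{eq:multi}
 (w_1,\dots,w_s)\longmapsto
 i_{\pi_{J_1}(w_1)\wedge\dots\wedge\pi_{J_s}(w_s)\wedge\partial_B}\,\Omega_j .
\end{equation}
This map belongs to $\mathcal T_s$, since
$i_{\pi_J(w)\wedge Z}\Omega_j=i_{\partial_J\wedge Z}\,w$ by eq.~(\ref{eq:pi}). For a
word $C$ without repetitions, $\pi_J(w_C)$ equals $\pm\partial_{C\cap[m_j]}$ if $J$ is
the complement of $C\setminus[m_j]$ in $[m_0]\setminus[m_j]$, and is zero otherwise.
So (\ref{eq:multi}) is nonzero precisely on the configurations with the given label.
These maps are therefore a basis of $\mathcal T_s$. Exchanging two arguments in
(\ref{eq:multi}) exchanges the corresponding sets $J_u$ and produces the sign
$(-1)^{b_j}$. Passing to symmetric maps, we obtain item~1.

Next we examine the condition $d_Ef_s\in\Delta^{k+1}$ of
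Proposition~\ref{prp:flat}, for a section $f_s$ of $\G_s$.
\begin{itemize}
 \item $s\geqslant2$. Suppose that $dy^K$ occurs in the form (\ref{eq:basis}), so
  that $K$ belongs to a configuration with that label. If $1\leqslant l\leqslant j$,
  then $|K\setminus[m_l]|=0<v_l$. If $l>j$, each word has at least $b_j-b_l$ free
  entries greater than $m_l$, and all free entries are distinct. Hence
  \[
   |K\setminus[m_l]|\leqslant m_j-m_l-s(b_j-b_l)=v_l-v_j-(s-1)(b_j-b_l)<v_l .
  \]
  So every $dy^\alpha\wedge dy^K$ lies in $\Delta^{k+1}$, and the condition always
  holds.
 \item $s=1$. Here $f_1=i_A\theta$ for a multivector field $A=\sum_RA^R\partial_R$
  on $E$. At $w=dy^I$,
  \[
   d_Ef_1=\sum_{R\subset I}\sum_\alpha\pm\,
          \frac{\partial A^R}{\partial y^\alpha}\;dy^\alpha\wedge dy^{I\setminus R} .
  \]
  A monomial in this sum is nonzero and violates the $l$-th inequality
  (\ref{eq:adm}) exactly when $|I\cap[m_l]|=h_l$, $R\subset[m_l]$, $\alpha>m_l$ and
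  $\alpha\notin I$. It then determines $\alpha$ and $R$, so it cannot cancel against
  another term. Now let $\alpha>m_l$, and let $I'\subset[m_l]$ have $h_l$ elements,
  at least $h_i$ of them in $[m_i]$ for each $i>l$. Then $I'$ extends to a set $I$
  as above: for $1\leqslant i\leqslant l$, add $h_{i-1}-h_i$ indices other than
  $\alpha$ from $[m_{i-1}]\setminus[m_i]$, which is possible because $b_{i-1}>b_i$.
  So the condition is that $\partial A^R/\partial y^\alpha=0$ for all such $l$,
  $\alpha$, $I'$ and all $R\subset I'$. This is weak projectability.
\end{itemize}

If $s>r$ and $b_j>0$, there is no form (\ref{eq:basis}). Indeed,
$e_j(s)\geqslant0$ would force $j=0$ and $b_0=1$, and then the single element of
$\mathcal J_0$ may not be repeated. If $b_t=0$, then $e_t(s)=m_t-k$. Under the
hypothesis of item~2 we therefore have $\G_{r+1}=0$, and item~2 follows from
Propositions~\ref{prp:red} and~\ref{prp:flat}.

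In the case of item~3, $D^{r+1}f$ takes values in $\bw^kT^*E_t$, and by Taylor's
formula so does $f-f_1-\dots-f_r$. Conversely, let $g$ be a semibasic form with
values in $\bw^kT^*E_t$. The $\pi_J$ with $J\in\mathcal J_t$ are now linear
coordinates on $W$, so $Dg\in\G_1$ by item~1. Also $d_Eg\in\Delta^{k+1}$, since
$v_l\geqslant1$ for $l\geqslant1$. Thus $g$ is Hamiltonian.
\eop

\begin{cor}\label{cor:deg}
 On a generalized multiphase space, there is a nonzero reduced Hamiltonian $k$-form
 of scaling degree $s\geqslant2$ if and only if, for some $j$,
 \begin{enumerate}
  \item $e_j(s)\geqslant0$ and $e_j(s)>e_l(s)$ for all $l>j$, and
  \item $b_j$ is even or $s\leqslant|\mathcal J_j|$.
 \end{enumerate}
\end{cor}
\pf The first condition is necessary for $\mathcal B_j(s)\neq\emptyset$. It is
sufficient because $B=[e_j(s)]$ then satisfies (\ref{eq:B}), as $m_l>e_l(s)$.
\eop

\noindent\textbf{Proof of Theorem~\ref{thm:full}.}~~Take $t=0$ in
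Theorem~\ref{thm:main}. There is no restriction on $A$, and $\Delta^{k+1}$ contains
all $(k+1)$-forms. Moreover $\pi_\emptyset=\pi$, and $\mathcal B_0(s)$ consists of
all sets with $r-(s-1)b$ elements. Multiplying $\Omega$ by a function $\varphi$
multiplies $i_{\pi^s}\Omega$ by $\varphi^{1-s}$, which gives the transformation law
of $B_s$.
\eop

To illustrate the result, let $E$ be fibered over an $n$-dimensional space-time, with
fibers of dimension $N$. Let $P$ consist of the $n$-forms with at most $v$ vertical
differentials, where $1\leqslant v<\min(n,N)$. By Corollary~\ref{cor:deg}, the degree
$s\geqslant2$ occurs exactly in the following two cases:
\begin{itemize}
 \item $sv\leqslant r$, and either $v$ is even or $s\leqslant\binom Nv$;
 \item $N$ is even, $(s-1)N\leqslant r$ and $(s-1)N<sv$.
\end{itemize}
For $v=1$ the second case is impossible, and the first gives the antisymmetric
polynomials of Ref.~\cite{FPR}. For even $v$ the coefficients are symmetric instead.
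If all $n$-forms are admitted, Theorem~\ref{thm:full} applies with $b=N$. Thus for
$n=4$ and $N=2$ there is the quadratic Hamiltonian two-form $i_{\pi\wedge\pi}\Omega$.
By eq.~(\ref{eq:Df}), even the space-time components of its bivector field depend on
the momenta, which cannot happen in the setting of Ref.~\cite{FPR}.

\medskip
\noindent\textbf{Remark.}~~The proofs remain valid on a fiberwise convex open
neighborhood of the zero section, and in a flat chart, translations of $W$ preserve
$\omega$. So Theorem~\ref{thm:main} gives the local classification on every
multisymplectic manifold that is locally isomorphic to a generalized multiphase space.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Poisson forms and Hamiltonian forms}

We now express all Hamiltonian forms and all Poisson forms through reduced ones. This
extends the canonical decomposition of \cite[Theorem~3.8]{FPR}.

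\begin{thm}\label{thm:forms}
 Let $P$ be flat. The Hamiltonian $k$-forms on $P$ are exactly the sums
 \begin{equation}\label{eq:can}
  f=\tau^*f_0+f_++f_c ,
 \end{equation}
 where $f_0$ is a $k$-form on $E$ with $df_0\in\Delta^{k+1}$, $f_+$ is a reduced
 Hamiltonian form, and $f_c$ is closed with $o^*f_c=0$. The decomposition is unique.
 The form $f$ is a Poisson form if and only if $f_0\in\Delta^k$ and $f_c=dg$ for a
 reduced Hamiltonian $(k-1)$-form $g$, which is then unique.
\end{thm}
\pf Given $df=i_X\omega$, we must take $f_0=o^*f$, and for $f_+$ the reduced form of
Proposition~\ref{prp:red}. Then $df_0=\beta$ and the remainder $f_c$ is as stated.
The condition on $df_0$ and the converse follow from Propositions~\ref{prp:red}
and~\ref{prp:flat}.

Up to sign, the maps $Z\mapsto i_Z\omega$ on $k$-vectors and on $(r+1)$-vectors are
transposes of each other, and they have locally constant rank. So a $k$-form vanishes
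on the kernel of $\omega$ if and only if it equals $i_Y\omega$ for an
$(r+1)$-multivector field $Y$. This is always true of $f_+$. If it is true of $f$,
then pulling eq.~(\ref{eq:iX}) back by $o$ gives $f_0\in\Delta^k$. By
Proposition~\ref{prp:flat} it is then true of $\tau^*f_0$, and hence of $f_c$.
Proposition~\ref{prp:red}, in degree $r+1$, yields $f_c=dg$. The converse follows
from the same description.
\eop

On a generalized multiphase space, $f_+$ and $g$ are given by
Theorem~\ref{thm:main}. The one exception is $k=1$, where $g$ is any function
vanishing on the zero section, because $\omega$ is nondegenerate.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Higher order field theories}

Let $\mathcal F$ be a fiber bundle with fibers of positive dimension over a
space-time $M$ of dimension $n$. For a theory of order $\ell\geqslant2$, let $E$ be
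its bundle of $(\ell-1)$-jets. We denote the fiber coordinates
$q^i,q^i_\nu,\dots,q^i_{\nu_1\dots\nu_{\ell-1}}$ collectively by $q^a$. The extended
multiphase space $\hat P$ of $E\to M$, used by Gotay~\cite{Go}, consists of the forms
\[
 w=p\,d^nx+dq^a\wedge i_{\pi_a}d^nx ,\qquad \pi_a=p_a^\mu\,\partial_\mu .
\]
It is already covered by Ref.~\cite{FPR}. The subbundle $P\subset\hat P$ on which the
highest multimomenta $p_i^{\nu_1\dots\nu_{\ell-1},\mu}$ are totally symmetric is not.
It is intrinsically defined and flat, and for $\ell=2$ it is the symmetric
multimomentum bundle of Ref.~\cite{PR}. We show that the constraint creates no new
Hamiltonian forms.

\begin{thm}\label{thm:higher}
 Let $0<r<n$. The forms $i_X\omega$, with $X$ a locally Hamiltonian $r$-multivector
 field on $P$, are exactly the forms $\tau^*\beta+df$, with $\beta$ closed, that
 satisfy the following conditions.
 \begin{enumerate}
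  \item $f$ is the restriction of a reduced Hamiltonian form on $\hat P$. Thus locally
   \begin{equation}\label{eq:higher}
    f=i_A\theta+\sum_{s=2}^r
      i_{\pi_{a_1}\wedge\dots\wedge\pi_{a_s}\wedge B^{a_1\dots a_s}}\,d^nx ,
   \end{equation}
   where $A$ is locally projectable to $M$ and the $B^{a_1\dots a_s}$ are space-time
   $(r-s)$-vectors with coefficients depending on the point of $E$.
  \item Both $\beta$ and $d_Ef$ are sums of a horizontal form and a form
   \[
    T_a^{\mu_1\dots\mu_r}\,dq^a\wedge
    i_{\partial_{\mu_1}\wedge\dots\wedge\partial_{\mu_r}}d^nx
   \]
   whose highest coefficients satisfy
   $T_i^{\nu_1\dots\nu_{\ell-2}[\nu_{\ell-1},\mu_1\dots\mu_r]}=0$, the brackets
   denoting antisymmetrization.
 \end{enumerate}
 In particular, the decompositions of Theorem~\ref{thm:poly} hold on $P$.
\end{thm}

We shall use Saito's division lemma~\cite{Sa}. Let $\xi_1,\dots,\xi_j$ be elements of
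a free module of finite rank over a Noetherian ring, and let $\mathfrak a$ be the
ideal generated by the coefficients of $\xi_1\wedge\dots\wedge\xi_j$. If an element
$G$ of the exterior algebra has degree less than the depth of $\mathfrak a$ and
$\xi_1\wedge\dots\wedge\xi_j\wedge G=0$, then $G=\sum_u\xi_u\wedge G_u$. When the
$\xi_u$ are the rows of a $j\times n$ matrix of indeterminates over $\mathbb R$, the
depth is the codimension $n-j+1$ of the variety of matrices of rank less than $j$.

\medskip
\pf Let $H$ be the span of the $\partial_\mu$. Divide the differentials $dq^a$ into
blocks $\kappa$ as follows. Each $dq^a$ of order less than $\ell-1$ is a block, and
we put $\phi_\kappa(\xi)=dq^a$ for $\xi\in H$. For each $i$, the differentials of
order $\ell-1$ form a block, and we put
$\phi_\kappa(\xi)=\xi^{\nu_1}\cdots\xi^{\nu_{\ell-1}}dq^i_{\nu_1\dots\nu_{\ell-1}}$.
There are at least two blocks. The space $W$ is spanned by $d^nx$ and the forms
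$w_\kappa(\xi)=\phi_\kappa(\xi)\wedge i_\xi d^nx$. If $A_H$ is the component in
$\bw^rH$ of an $r$-vector $A$, then
\begin{equation}\label{eq:block}
 i_Ad^nx=i_{A_H}d^nx ,\qquad
 i_Aw_\kappa(\xi)=(-1)^r\phi_\kappa(\xi)\wedge i_{\xi\wedge A_H}d^nx
                  +i_{\xi\wedge Z}\,d^nx
\end{equation}
for some $Z\in\bw^{r-1}H$.

The same formulas in degree $r-1$ show that $\Delta^{k+1}$ is spanned by the
horizontal forms and the forms $\phi_\kappa(\xi)\wedge i_{\xi\wedge Z}d^nx$. In a
block of highest order, these give the image of the first map in the exact Koszul
sequence
\[
 S^\ell H\otimes\bw^{r-1}H\longrightarrow S^{\ell-1}H\otimes\bw^rH
 \longrightarrow S^{\ell-2}H\otimes\bw^{r+1}H .
\]
So condition~2 says that $\beta$ and $d_Ef$ lie in $\Delta^{k+1}$. By
Propositions~\ref{prp:red} and~\ref{prp:flat}, it remains to prove that every reduced
Hamiltonian form $f$ on $P$ satisfies condition~1.

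Let $F\in\G_s(W)$ with $s\geqslant2$. Fix all arguments but two, and write
$F(w,w')=i_{A(w)}w'$. Take for $w$ one of the spanning forms, and choose a block
$\kappa$ that does not occur in it. Since $F(w,w_\kappa(\xi))$ is also a contraction
of $w$, it contains no differential from $\kappa$. By eq.~(\ref{eq:block}),
$\xi\wedge A(w)_H=0$ for all $\xi$, so $A(w)_H=0$ because $r<n$. Thus $F$ vanishes
when one argument is $d^nx$, and for given blocks $\kappa_1,\dots,\kappa_s$,
\[
 F\big(w_{\kappa_1}(\xi_1),\dots,w_{\kappa_s}(\xi_s)\big)=i_Ud^nx ,
 \qquad \xi_u\wedge U=0\quad(1\leqslant u\leqslant s) ,
\]
where $U$ is a polynomial in $\xi_1,\dots,\xi_s$ with values in $\bw^rH$. If $s=r+1$,
generic $\xi_u$ are independent, so $U=0$. Hence $f=f_1+\dots+f_r$.

Let $2\leqslant s\leqslant r$, and suppose that
$U=\xi_1\wedge\dots\wedge\xi_{j-1}\wedge G$ with $G$ polynomial and
$1\leqslant j\leqslant s$. Then $\xi_1\wedge\dots\wedge\xi_j\wedge G=0$, and $G$ has
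degree $r-j+1<n-j+1$. By Saito's lemma, $U$ is divisible by
$\xi_1\wedge\dots\wedge\xi_j$. By induction, $U=\xi_1\wedge\dots\wedge\xi_s\wedge G$
for a polynomial $G$, which we may take homogeneous in each $\xi_u$ of the same
degree as $\phi_{\kappa_u}$. Then
$G=B(\phi_{\kappa_1}(\xi_1),\dots,\phi_{\kappa_s}(\xi_s))$ for a multilinear map $B$.
Doing this for all choices of blocks, we obtain coefficients $B^{a_1\dots a_s}$ such
that $F(w,\dots,w)$ is the term of degree $s$ in eq.~(\ref{eq:higher}). So restriction
from $\hat P$ to $P$ is surjective on the vector bundles $\G_s$, and hence on their
sections. By Theorem~\ref{thm:main}, $f_s$ extends to a reduced Hamiltonian form on
$\hat P$.

Finally, $f_1=i_A\theta$ with $A$ a multivector field on $E$. At $w_\kappa(\xi)$, the
part of $d_Ef_1$ with two vertical differentials is
\[
 (-1)^r\,dq^a\wedge\phi_\kappa(\xi)\wedge
 i_{\xi\wedge\partial A_H/\partial q^a}\,d^nx ,
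\]
and it must vanish. Given $a$, choose a block $\kappa$ not containing $dq^a$. As
before, we get $\partial A_H/\partial q^a=0$. So $i_A\theta$ is Hamiltonian on
$\hat P$.
\eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Poisson brackets}

On an exact multisymplectic manifold, Ref.~\cite{FPR0} defines the bracket $\{f,g\}$
of Poisson forms of degrees $n-r$ and $n-r'$. It is the sum of
$(-1)^{r(r'-1)}i_Yi_X\omega$ and an exact form, where $X$ and $Y$ are associated with
$f$ and $g$, and it is again a Poisson form. We compute its reduced part
$\{f,g\}_+$, in the sense of eq.~(\ref{eq:can}), for the new family of forms in
Theorem~\ref{thm:full}. In a chart with coordinate volume form $\Omega$, define the
divergence $\delta$ by $d_E(i_U\Omega)=i_{\delta U}\Omega$.

\begin{prp}
 Let $P=\bw^nT^*E$ with $b=\dim E-n$ even and positive. Let
 $f=i_{\pi^s\wedge B}\Omega$ and $g=i_{\pi^{s'}\wedge B'}\Omega$ have degrees $n-r$
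 and $n-r'$, where $s,s',r,r'\geqslant1$ and $r+r'\leqslant n$. Put $\sigma=s+s'-1$.
 Then $\{f,g\}_+=i_{\pi^\sigma\wedge B''}\Omega$, with
 \begin{equation}\label{eq:groz}
  B''=(-1)^{(r-1)(r'-1)}s'\,\delta B\wedge B'-s\,\delta B'\wedge B
      +(-1)^{r(r'-1)}\,\frac{ss'}{\sigma}\,\delta(B\wedge B') .
 \end{equation}
\end{prp}
\pf We have $Df=i_A$ and $Dg=i_{A'}$, with $A=s\,\pi^{s-1}\wedge B$ and
$A'=s'\pi^{s'-1}\wedge B'$. The form $\eta=i_Yi_X\omega$ is Hamiltonian of scaling
degree $\sigma$, so $\sigma\eta=i_\Sigma d\eta+d\,i_\Sigma\eta$. The first term on
the right is a contraction of $\theta$, hence reduced, while
$i_\Sigma\eta=-i_{A'}i_A\theta$. Therefore
$\eta_+=\eta+\sigma^{-1}d(i_{A'}i_A\theta)$. As this form is semibasic, we may discard
all terms containing $dp^\rho$. Eqs~(\ref{eq:X}) and~(\ref{eq:iX}) then give
\[
 \{f,g\}_+=(-1)^{(r-1)(r'-1)}\,i_{A'}d_Ef-i_Ad_Eg
           +\frac{(-1)^{r(r'-1)}}{\sigma}\,d_E(i_{A'}i_A\theta) .
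\]
Here $i_{A'}i_A\theta=ss'\,i_{\pi^\sigma\wedge B\wedge B'}\Omega$. Define the odd
multivectors $\chi^\alpha$ by $dy^\alpha\wedge w=i_{\chi^\alpha}\Omega$. Since $\pi$
is even,
\[
 \delta(\pi^s\wedge B)=\pi^s\wedge\delta B
   +s\,\pi^{s-1}\wedge\partial_\alpha B\wedge\chi^\alpha .
\]
Insert this in the three terms. Those without $\chi^\alpha$ give
eq.~(\ref{eq:groz}). The others add up to the product of $ss'\pi^{\sigma-1}$ with
\[
 (-1)^{(r-1)(r'-1)}\partial_\alpha B\wedge\chi^\alpha\wedge B'
 -\partial_\alpha B'\wedge\chi^\alpha\wedge B
 +(-1)^{r(r'-1)}\partial_\alpha(B\wedge B')\wedge\chi^\alpha ,
\]
which vanishes because $B$ and $B'$ have the parities of $r$ and $r'$.
\eop

Up to normalization and sign conventions, (\ref{eq:groz}) is Grozman's extension
$P_8$ of the Schouten bracket to multivector densities~\cite{Gr}, at the weights
$1-s$ and $1-s'$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
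\section{Conclusions and Outlook}

We have obtained three results. First, the locally Hamiltonian multivector fields of
degree $0<r<n$, and the corresponding Hamiltonian and Poisson forms, are now known
explicitly and globally on every generalized multiphase space. Differential conditions
occur only for forms of scaling degree $0$ and $1$. The higher terms are free
sections of vector bundles, whose structure is governed by the parities of the numbers
$b_j$. The antisymmetric polynomials of Ref.~\cite{FPR} are the case $b_1=1$.

Second, the bound $r$ on the scaling degree holds on any bundle of forms satisfying
the pointwise condition (D). Without such a condition, no bound in terms of $n$ and
$r$ exists, even when all reduced Hamiltonian forms are polynomial.

Third, the structure found in Ref.~\cite{FPR} persists on the symmetric multiphase
spaces of every order. There the characterization is complete but less explicit:
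condition~2 of Theorem~\ref{thm:higher} is a linear first order system for the
coefficients, whose solutions we have not parametrized.

Bundles with antisymmetric multimomenta, such as the constraint bundles of gauge
theories, are in general not spanned by decomposable forms. Proposition~\ref{prp:red},
Theorem~\ref{thm:forms} and the criterion of Proposition~\ref{prp:counter} apply to
their flat local models, but we have not determined their spaces $\G_s$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Appendix}

Consider $m$ tokens and $m$ places, both numbered $1,\dots,m$, where each place
accepts certain tokens. A \emph{placement} is a bijection that puts every token in a
place accepting it. A \emph{move} exchanges the token in place $m$ with another token,
provided the result is a placement.

\begin{prp}\label{prp:tokens}
 If each place $z$ accepts all tokens with number at most $z+1$, then any two
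 placements are connected by moves.
\end{prp}
\pf Moves are reversible, so it suffices to reach the placement with token $z$ in
place $z$ for all $z$. We use induction on $m$, the case $m=1$ being trivial. Suppose
that place $m$ holds a token $x>1$. There are $m-x+2$ places with number at least
$x-1$, but only $m-x+1$ tokens with number at least $x$. So one of these places holds
a token smaller than $x$. It accepts $x$, and a move lowers the number of the token in
place $m$. Repeating this, we bring token $1$ to place $m$, and one more move takes it
to place $1$. Now remove this token and this place, and lower all numbers by one. The
hypothesis is preserved.
\eop

\end{document}
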